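# The sharp weighted bound for the Bergman projection on convex domains of finite type, without dyadic structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp weighted $L^p$ estimate for the Bergman projection on smoothly bounded convex domains of finite type, due to Gan–Hu–Khan and to Huo–Wagner–Wick. One pointwise inequality, proved by shrinking a tent towards an interior point, replaces the dyadic decomposition and the sparse domination. We also show that the exponent is sharp on every such domain and for every $p$.

## 1. Introduction

As in [GHK], let $\Omega=\{r<0\}\subset\mathbb C^n$ be bounded, where $r\in C^\infty(\mathbb C^n)$ is convex and $dr\ne0$ on $b\Omega$. Assume that $\Omega$ has finite type $M$. Thus, for $\zeta\in b\Omega$ and $v\neq0$, the function $\lambda\mapsto r(\zeta+\lambda v)$ vanishes to order at most $M$ at $0\in\mathbb C$. After a translation, $0\in\Omega$. Let $K$ be the Bergman kernel, and write
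$$Pf(z)=\int_\Omega K(z,\xi)f(\xi)\,d\xi,\qquad P^+f(z)=\int_\Omega|K(z,\xi)|f(\xi)\,d\xi .$$

For $\zeta\in b\Omega$ and $t>0$, define the *tent* $T(\zeta,t)$ of *height* $t$ by
$$N_\zeta(v)=\max_{\lambda\in\mathbb C,\ |\lambda|\le1}|r(\zeta+\lambda v)|,\qquad T(\zeta,t)=\{z\in\Omega:N_\zeta(z-\zeta)<t\}.$$
Fix $t_0$ so large that every tent of height $t_0$ equals $\Omega$.

Write $|E|$ for volume and $\langle f\rangle_E=|E|^{-1}\int_Ef$. For $1<p<\infty$ and a weight $w$, put
$$\sigma=w^{-1/(p-1)},\qquad [w]_p=\sup_{T\text{ a tent}}\langle w\rangle_T\langle\sigma\rangle_T^{p-1}.$$
The characteristic $[w]_{A_{p,\mathcal G}}$ of [GHK] is the same supremum taken over their "dyadic flow tents". We check in Section 5 that $[w]_p\approx[w]_{A_{p,\mathcal G}}$. Implicit constants depend only on $r$, $n$ and the fixed exponent $p$.

**Theorem.** *Let $1<p<\infty$.*

**(a)** *For every weight with $[w]_p<\infty$,*
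$$\|P\|_{L^p(w)}\le\|P^+\|_{L^p(w)}\lesssim[w]_p^{\max\{1,\frac1{p-1}\}}.$$

**(b)** *There are weights $w_m$ with finite $[w_m]_p\to\infty$ such that*
$$\|P\|_{L^p(w_m)}\gtrsim[w_m]_p^{\max\{1,\frac1{p-1}\}}.$$

*Both statements also hold with $[\,\cdot\,]_{A_{p,\mathcal G}}$ in place of $[\,\cdot\,]_p$.*

### Previous results

Békollé and Bonami [BB] characterized the weights for which $P$ is bounded on the ball. The bound (a) was proved by Pott and Reguera [PR] on the half-plane and by Rahm, Tchoundja and Wick [RTW] on the ball. On convex domains of finite type it is the main theorem of Gan, Hu and Khan [GHK]. Huo, Wagner and Wick [HWW] proved it independently, for several classes of domains and with a finer treatment of the largest tent.

For sharpness, [GHK] quotes the example of [RTW] for the ball and $p=2$. See [HWW, Remark 3.5 and Section 6] for a correction and another example.

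All proofs of (a) that I know are dyadic, as is the recent weak-type theory in [CNSW]. On our domains they have five steps:

1. Construct Hytönen–Kairema cubes on $b\Omega$.
2. Construct finitely many adjacent systems of such cubes.
3. Lift the cubes to tents, and compare their shapes and volumes with those of McNeal's polydiscs. In [GHK] this uses a gradient flow and the mean curvature of level sets.
4. Dominate $P^+$ by sparse operators.
5. Estimate the sparse operators by weighted maximal functions.

### What is new

Lemma 2 below replaces steps 1–4. After it, only Vitali's covering argument, Marcinkiewicz interpolation and Hölder's inequality are needed. The doubling and engulfing properties, which the earlier proofs import from the theory of McNeal's polydiscs, are proved directly in Lemma 1. Polydiscs and cubes appear only in Section 5, to translate statements from the literature into our notation.

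Part (b) is stronger than the sharpness assertion of [GHK], since it holds for every $\Omega$ and every $p$.

### The one input

Like [GHK] and [HWW], we start from McNeal's size estimate for the kernel [M], in the form given by McNeal and Stein [MS, p. 194]. It is the only non-textbook result used to prove (a) and (b). Let $\pi(z)$ be a boundary point nearest to $z$, chosen measurably, so that $|z-\pi(z)|\approx|r(z)|$. The estimate is
$$|K(z,\xi)|\lesssim\frac1{|T(\pi(z),t)|},\qquad t=\inf\{s:\ z,\xi\in T(\pi(z),s)\},\qquad z,\xi\in\Omega. \tag{K}$$
Its original wording is recalled in Section 5.

## 2. Tents

Convexity gives $r(\zeta+v)+r(\zeta-v)\ge0$, so the absolute value in the definition of $N_\zeta$ can be dropped. Hence $N_\zeta$ is convex, and $N_\zeta(\lambda v)\le|\lambda|N_\zeta(v)$ for $|\lambda|\le1$. Write $\partial_j=\partial/\partial z_j$. From the definition, and because $r$ lies above its tangent plane,
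$$|r(\zeta+v)|\le N_\zeta(v),\qquad 2\Big|\sum_j\partial_jr(\zeta)v_j\Big|\le N_\zeta(v). \tag{1}$$

**Lemma 1.** *Uniformly for $\zeta\in b\Omega$ and for $u,v$ in any fixed bounded set,*
$$|N_\zeta(u)-N_\zeta(v)|\lesssim|u-v|,\qquad N_\zeta(u+v)\lesssim N_\zeta(u)+N_\zeta(v). \tag{2}$$
*Tents are open and nonempty, and there is $\kappa\ge2$ such that the following hold.*

- **(D)** $|T(\zeta,2t)|\le4^n|T(\zeta,t)|$.
- **(E)** *If $T(\eta,s)$ meets $T(\zeta,t)$ and $s\le2t$, then $T(\eta,s)\subset T(\zeta,\kappa t)$.*
- **(V)** *If $T(\eta,s)$ meets $T(\zeta,t)$ and $s\lesssim t$, then $|T(\eta,s)|\lesssim|T(\zeta,t)|$.*

*Proof.* The first inequality in (2) holds because $r$ is locally Lipschitz. It shows that tents are open and nonempty.

By convexity, the second inequality reduces to $N_\zeta(2v)\lesssim N_\zeta(v)$. Let $q(v)$ be the sum of the moduli of the Taylor coefficients of order at most $M$ of $\lambda\mapsto r(\zeta+\lambda v)$. Homogeneity gives $q(2v)\le2^Mq(v)$. Finite type and compactness give $q(v)\gtrsim|v|^M$ for $|v|\le1$. The Taylor remainder is $O(|v|^{M+1})$, and all norms on polynomials of degree at most $M$ are equivalent. So $N_\zeta(v)\approx q(v)$ for small $v$, which proves the claim for such $v$. For the remaining $v$, both $N_\zeta(v)$ and $N_\zeta(2v)$ are $\approx1$.

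For (D), note that $z\mapsto(z+\zeta)/2$ maps $T(\zeta,2t)$ into $T(\zeta,t)$.

For (E), let $z$ lie in both tents, let $\xi\in T(\eta,s)$, and put $v=\xi-z$. For $|\lambda|\le1$, the point $\zeta+\lambda v/2$ is the midpoint of $2\zeta-z$ and $z+\lambda v$. We have $r(2\zeta-z)\le N_\zeta(z-\zeta)<t$, and by (2),
$$r(z+\lambda v)\le N_\eta\big((z-\eta)+\lambda(\xi-\eta)-\lambda(z-\eta)\big)\lesssim s\lesssim t.$$
Hence $N_\zeta(v/2)\lesssim t$. Since $\xi-\zeta=(z-\zeta)+v/2+v/2$, (2) gives $N_\zeta(\xi-\zeta)\lesssim t$.

Finally, (V) follows from (E) and (D). ∎

## 3. Proof of the upper bound

We attach one tent to each point $a\in\Omega$.

**Lemma 2.** *There is a constant $L$ such that the tents $T_a=T(\pi(a),L|r(a)|)$ satisfy $a\in T_a$ and, for all $f\ge0$, $0<\alpha\le1$ and $z\in\Omega$,*
$$\big(P^+f(z)\big)^\alpha\lesssim\int_\Omega\langle f\rangle_{T_a}^\alpha\,\frac{\mathbf 1_{T_a}(z)}{|T_a|}\,da. \tag{3}$$

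*Proof.* Fix $z$. Put $\zeta=\pi(z)$ and $B_k=T(\zeta,2^{-k}t_0)$ for $k\ge0$. Given $\xi\in\Omega$, take the largest $k$ with $z,\xi\in B_k$. By (K) and (D), $|K(z,\xi)|\lesssim1/|B_k|$. Since $\alpha\le1$, it follows that
$$\big(P^+f(z)\big)^\alpha\lesssim\sum_{k:\,z\in B_k}\langle f\rangle_{B_k}^\alpha. \tag{4}$$

Now shrink $B_k$ towards the origin:
$$W_k=(1-2^{-k-1})B_k\subset\Omega,\qquad |W_k|\ge4^{-n}|B_k|.$$
Each point moves by $O(2^{-k})$. So for $a\in W_k$, the convexity of $r$, (1) and (2) give, in turn,
$$2^{-k-1}|r(0)|\le|r(a)|\le N_\zeta(a-\zeta)<C_02^{-k},$$
with a constant $C_0\ge t_0$. Thus $|r|\approx2^{-k}$ on $W_k$, and the sets $W_k$ have bounded overlap.

By (2), we can fix $L_0\ge2C_0/|r(0)|$ such that $a\in T(\pi(a),L_0|r(a)|)$ for every $a\in\Omega$. Put $L=\kappa L_0$. For $a\in W_k$, this tent meets $T(\zeta,C_02^{-k})\supset B_k$ at $a$, and its height is at least $C_02^{-k}$. Hence (E) and (V) give
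$$B_k\subset T_a,\qquad|T_a|\lesssim|B_k|\lesssim|W_k|.$$
So, whenever $z\in B_k$,
$$\langle f\rangle_{B_k}^\alpha\lesssim\frac1{|W_k|}\int_{W_k}\langle f\rangle_{T_a}^\alpha\,da\lesssim\int_{W_k}\langle f\rangle_{T_a}^\alpha\frac{\mathbf 1_{T_a}(z)}{|T_a|}\,da .$$
Insert this in (4) and use the bounded overlap. ∎

Let $\widehat T_a=T(\pi(a),\kappa L|r(a)|)$. For an integrable weight $\mu>0$, write $\mu(E)=\int_E\mu$ and
$$A_\mu f(a)=\frac1{\mu(\widehat T_a)}\int_{T_a}|f|\,\mu .$$
Enlarging the set in the denominator is the usual device for non-doubling measures; see [NTV].

**Lemma 3.** *For $1<p<\infty$, $\|A_\mu f\|_{L^p(\mu)}\le C_p\|f\|_{L^p(\mu)}$, where $C_p$ depends only on $p$.*

*Proof.* Let $E=\{A_\mu f>\lambda\}$. The tents $T_a$, $a\in E$, have bounded heights. Vitali's greedy selection gives disjoint tents $T_{a_j}$, $a_j\in E$, such that each $T_a$ with $a\in E$ meets some $T_{a_j}$ of at least half its height. By (E), $a\in T_a\subset\widehat T_{a_j}$. Therefore
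$$\mu(E)\le\sum_j\mu(\widehat T_{a_j})\le\frac1\lambda\sum_j\int_{T_{a_j}}|f|\mu\le\frac1\lambda\|f\|_{L^1(\mu)}.$$
Also $A_\mu f\le\|f\|_\infty$. Apply Marcinkiewicz interpolation. ∎

**Proof of Theorem (a).** We work with the power $p-1$, as in Lerner's proof of Buckley's maximal theorem [L] and in the last step of [GHK].

First let $p\le2$ and $f,g\ge0$. By (D),
$$\langle f\sigma\rangle_{T_a}\lesssim\langle\sigma\rangle_{\widehat T_a}A_\sigma f(a),\qquad\langle gw\rangle_{T_a}\lesssim\langle w\rangle_{\widehat T_a}A_wg(a).$$
Integrate (3), with $\alpha=p-1$, against $gw$:
$$\begin{aligned}
\int_\Omega\big(P^+(f\sigma)\big)^{p-1}gw
&\lesssim\int_\Omega\langle f\sigma\rangle_{T_a}^{p-1}\langle gw\rangle_{T_a}\,da\\
&\lesssim[w]_p\int_\Omega(A_\sigma f)^{p-1}A_wg\\
&\le[w]_p\,\|A_\sigma f\|_{L^p(\sigma)}^{p-1}\|A_wg\|_{L^p(w)}\\
&\lesssim[w]_p\,\|f\|_{L^p(\sigma)}^{p-1}\|g\|_{L^p(w)}.
\end{aligned}$$
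The third line is Hölder's inequality with $\sigma^{1/p'}w^{1/p}=1$, and the fourth is Lemma 3. Taking the supremum over $\|g\|_{L^p(w)}\le1$ gives
$$\|P^+(f\sigma)\|_{L^p(w)}^{p-1}\lesssim[w]_p\|f\|^{p-1}_{L^p(\sigma)}=[w]_p\|f\sigma\|_{L^p(w)}^{p-1}.$$
This is (a) for $p\le2$.

For $p>2$, duality and the symmetry of $|K|$ give
$$\|P^+\|_{L^p(w)}=\|P^+\|_{L^{p'}(\sigma)}\lesssim[\sigma]_{p'}^{1/(p'-1)}=[w]_p.\qquad∎$$

## 4. Proof of sharpness

We find a bounded function whose projection has a logarithmic singularity, and a weight that detects the singularity. This is in the spirit of [LPR]. The function comes from Bell's integration by parts [Be].

**The function.** Fix $\zeta\in b\Omega$ and put $\Lambda(z)=2\sum_j\partial_jr(\zeta)(\zeta_j-z_j)$. Convexity gives $\operatorname{Re}\Lambda\ge|r|>0$ on $\Omega$. So $h=\log\Lambda$ is holomorphic on $\Omega$, with
$$|h|\lesssim1+\big|\log|r|\big|,\qquad|\nabla h|\lesssim1/|r|.$$
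In particular $h\in L^2(\Omega)$. Let $R=r^2+\sum_j|\partial_jr|^2$, which is positive on $\overline\Omega$, and let $b_j=\overline{\partial_jr}/R$. Then
$$f:=h-\sum_j\partial_j(rb_jh)=\frac{r^2h}{R}-r\sum_j\partial_j(b_jh)$$
is bounded.

Each $rb_jh$ lies in $W^{1,2}(\Omega)\cap C(\overline\Omega)$ and vanishes on $b\Omega$, so it lies in $W_0^{1,2}(\Omega)$. For $u\in C_c^\infty(\Omega)$, integration by parts shows that $\partial_ju$ is orthogonal to all holomorphic $L^2$ functions. By density the same holds for $u\in W^{1,2}_0(\Omega)$. Hence $Pf=h$.

**The weight.** Put
$$E_k=T(\zeta,\kappa^{-k}t_0),\qquad e_k=\frac{\mathbf 1_{E_k}}{|E_k|},\qquad w_m=e_0+\dots+e_m .$$
We claim that for every tent $T$ and every $z\in T$,
$$\langle e_k\rangle_T\lesssim w_m(z)\qquad(0\le k\le m).$$
We may assume that $T$ meets $E_k$. Let $j\le k$ be the largest index with $z\in E_j$.

- If $j\ge k-1$, then $\langle e_k\rangle_T\le1/|E_k|\lesssim e_j(z)$ by (D).
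- If $j\le k-2$, then $T$ meets $E_{j+2}$ but is not contained in $E_{j+1}$. By (E), its height exceeds that of $E_{j+2}$. By (V), $\langle e_k\rangle_T\le1/|T|\lesssim1/|E_j|=e_j(z)$.

This proves the claim. Summing over $k$ gives $\langle w_m\rangle_T\lesssim m\inf_Tw_m$, and so $[w_m]_p\lesssim m$.

**Conclusion.** By (1), $|\Lambda|<\kappa^{-k}t_0$ on $E_k$. So $|h|\gtrsim k$ on $E_k$ for large $k$, and for large $m$,
$$\int_\Omega|Pf|^pw_m=\sum_{k=0}^m\langle|h|^p\rangle_{E_k}\gtrsim m^{p+1},\qquad\int_\Omega|f|^pw_m\lesssim m.$$
Thus $\|P\|_{L^p(w_m)}\gtrsim m\gtrsim[w_m]_p$, and (a) forces $[w_m]_p\to\infty$. This proves (b) for $p\ge2$.

For $p<2$, use the weights $w_m^{1-p}$ instead. By duality and the definition of the characteristic,
$$\|P\|_{L^p(w_m^{1-p})}=\|P\|_{L^{p'}(w_m)},\qquad[w_m^{1-p}]_p^{1/(p-1)}=[w_m]_{p'}.\qquad∎$$

Since $f$ is bounded and $Pf$ is not, $\|P\|_{L^p}\to\infty$ as $p\to\infty$. So the constant in (a) must depend on $p$, here as in [GHK].

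## 5. Translation of definitions

### Polydiscs and the estimate (K)

Fix $\zeta\in b\Omega$ and a small $\varepsilon>0$. Let $\|\cdot\|$ be the norm on $\mathbb C^n$ with unit ball $\{N_\zeta\le\varepsilon\}$. The extremal basis $u_1,\dots,u_n$ starts with the unit normal $u_1$ at $\zeta$. For $j\ge2$, $u_j$ maximizes $1/\|u\|$ among Euclidean unit vectors $u$ orthogonal to $u_1,\dots,u_{j-1}$. With $\tau_j=1/\|u_j\|$, McNeal's polydisc is
$$D_\varepsilon(\zeta)=\Big\{\zeta+\sum_jx_ju_j:\ |x_j|\le\tau_j\Big\}.$$

It is known (compare [NPT]) that $\|v\|\approx\max_j|x_j|/\tau_j$ for $v=\sum x_ju_j$. Here is a proof. The triangle inequality gives $\|v\|\le\sum|x_j|/\tau_j$. Conversely, if $\|v\|\le1$, then $|x_1|\lesssim\varepsilon\lesssim\tau_1$ by (1) and (2). For $j\ge2$, extremality gives
$$\frac{|x_j|}{\tau_j}\le\Big\|\sum_{i\ge j}x_iu_i\Big\|\le\|v\|+\sum_{i<j}\frac{|x_i|}{\tau_i},$$
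and induction finishes the proof. Together with (2), this yields
$$\{N_\zeta\le c\varepsilon\}\subset D_\varepsilon(\zeta)-\zeta\subset\{N_\zeta\le C\varepsilon\}. \tag{5}$$

The estimate of [M] and [MS, p. 194] says that, for $z$ near $b\Omega$ and $\xi$ near $z$,
$$|K(z,\xi)|\lesssim|\Omega\cap D_\varepsilon(\pi(z))|^{-1},\qquad\varepsilon=\inf\{s:\ z,\xi\in D_s(\pi(z))\}.$$
Away from the boundary diagonal, $K$ is bounded; this is Kerzman's theorem for domains of finite type [Bo]. By (5) and (D), these statements give (K).

### The characteristic of Gan, Hu and Khan

In [GHK], $b\Omega$ carries the quasi-metric
$$\rho(\zeta,\eta)=\inf\{\varepsilon:\ \eta\in D_\varepsilon(\zeta),\ \zeta\in D_\varepsilon(\eta)\},$$
with balls $B_\rho$. The family $\mathcal G$ is defined from adjacent systems of dyadic cubes $Q\subset b\Omega$ with side lengths $\ell(Q)$. We need only two defining properties of such systems.

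- Each cube satisfies $B_\rho(c_Q,\ell(Q))\subset Q\subset B_\rho(c_Q,C\ell(Q))$ for some point $c_Q$.
- Each small ball $B_\rho(\zeta,\varepsilon)$ lies in a cube with $\ell(Q)\lesssim\varepsilon$. Passing to an ancestor if necessary, we may take $\ell(Q)\approx\varepsilon$.

The supremum defining $[w]_{A_{p,\mathcal G}}$ runs over $\Omega$ and the flow tents
$$S_Q=\{z\in\Omega:\ |r(z)|<\ell(Q),\ \Pi(z)\in Q\},$$
where $\ell(Q)$ is below a fixed threshold. Here $\Pi(z)\in b\Omega$ is reached from $z$ by following $\nabla r/|\nabla r|^2$ for time $|r(z)|$. This field is bounded near $b\Omega$, so $|z-\Pi(z)|\lesssim|r(z)|$. Nothing else about the flow is needed.

By definition, $N_\eta(\zeta-\eta)\le N_\zeta(2(\eta-\zeta))$. So (2) and (5) give $\rho(\zeta,\eta)\approx N_\zeta(\eta-\zeta)$ at small scales. By (1) and (2) it follows that, at small scales,
$$N_\zeta(z-\zeta)\approx|r(z)|+N_\zeta(\Pi(z)-\zeta)\approx|r(z)|+\rho(\zeta,\Pi(z)).$$
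Consequently, if $B_\rho(\zeta,\varepsilon)\subset Q$ and $\ell(Q)\approx\varepsilon$ is small, then
$$T(\zeta,c\varepsilon)\subset S_Q\subset T(\zeta,C\varepsilon).$$

Every small ball has such a cube, and every small cube has such a ball. By (D), every small tent therefore lies in a flow tent of comparable volume, and conversely. The remaining members of either family have volume $\approx|\Omega|$, and $\Omega$ belongs to both families. Hence
$$[w]_p\approx[w]_{A_{p,\mathcal G}},$$
which proves the last sentence of the Theorem. ∎
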